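\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\KL}{KL}

\title{The Average-Case Complexity of Graph $k$-Coloring\\ up to $\sqrt n$ Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marcussen, Pyne, Rubinfeld, Shapira and Tauber showed that a uniformly random $k$-colorable graph on $n$ vertices can be colored in average time $\Theta(nk)$ when $k\le n^{1/37}$, by an algorithm that never errs. They asked whether this extends to all $k$. We study every $k\le\sqrt n/\ln^4 n$, which is essentially the whole range in which polynomial time is believed possible. The answer depends on whether the algorithm may err.

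If a superpolynomially small error probability is allowed on each input, then $\Theta(nk)$ adjacency queries are necessary and sufficient in the whole range. The average runtime is $\Theta(nk)$ for $k\le n^{0.47}$.

For algorithms that never err, the $O(nk)$ bound fails beyond $k=n^{1/3}$, assuming that the planted clique conjecture holds against nondeterministic circuits. Under this hypothesis, for $k=n^\alpha$ with $0<\alpha<1/2$, the optimal average number of queries among algorithms of polynomial average runtime is
\[
n^{\max\{1+\alpha,\ \min\{4\alpha,\ 2-\alpha\}\}+o(1)} .
\]
The complexity is thus not monotone in $k$, and it peaks at $n^{8/5}$ when $k=n^{2/5}$. For $n^{0.41}\le k\le n^{0.48}$ the optimal average runtime is $\Theta(n^2/k)$, the cost of checking the output. If the matrix multiplication exponent is $2$, all of our query exponents are also the optimal runtime exponents.

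The main step in the lower bound shows that every family of $N$-vertex graphs with short membership proofs and measure at least $e^{-N}$ contains a graph of chromatic number at most $N^{1/2+\eps}$.
\end{abstract}

\section{Introduction}

Finding a $k$-coloring is NP-hard for $k\ge3$, yet a typical $k$-colorable graph is easy to color. For constant $k$, Dyer and Frieze~\cite{DF} gave an algorithm that colors every $k$-colorable graph and takes time $O(n^2)$ on average over all such graphs. Ku\v{c}era~\cite{Ku} allowed $k$ to grow almost to $\sqrt n$ and obtained average time $O(n^2/k)$, plus a preprocessing cost. The quantity $n^2/k$ is, up to a constant, the number of pairs one must inspect to verify a balanced coloring. Recently, Marcussen, Pyne, Rubinfeld, Shapira and Tauber~\cite{MPRST} showed that this verification can be avoided. They certify that a small subgraph has a unique coloring and deduce the colors of all other vertices from it. This takes average time $O(nk)$ for $k\le n^{1/37}$, which they prove optimal.

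The main problem left open in~\cite{MPRST} is what happens for larger $k$. When $k\ge n^{1/2+\eps}$ the color classes are smaller than the planted clique threshold, and there is evidence that no polynomial-time algorithm exists~\cite{KVWX}. Below $\sqrt n$ it is natural to expect that $\Theta(nk)$ remains the answer. We show that this expectation is right for algorithms that may err with tiny probability. Under a planted clique hypothesis, it is wrong for the zero-error algorithms considered in~\cite{DF,Ku,MPRST}.

\subsection{Our Results}

The input is a $k$-colorable graph on $[n]$, accessed by unit-cost queries to its adjacency matrix. An algorithm is \textsf{zero-error} if it never outputs an improper coloring of such a graph. It is \textsf{bounded-error} if, on \emph{every} such graph, it outputs a proper $k$-coloring with probability at least $2/3$. Averages are over the algorithm's coins and the uniform distribution $\cU$ on labeled $k$-colorable graphs. We call $k$ \textsf{admissible} if $2\le k\le\sqrt n/\ln^4n$.

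Let $\omega$ be the exponent of square matrix multiplication, and let $\omega_2$ be the exponent of multiplying a $b\times b^2$ matrix by a $b^2\times b$ matrix. It is known that $\omega\le9/4$ and $\omega_2\le25/8$ \cite{OAI,Uz,ABZ}. If $\omega=2$ then $\omega_2=3$.

\begin{theorem}\label{thm:mc}
Fix $\eps>0$. For admissible $k$, there is a bounded-error $k$-coloring algorithm that makes $O(nk)$ queries on average and has average runtime $O(nk+k^{\omega_2+\eps})$. Its error probability on every $k$-colorable graph is $\exp(-\Omega(\log^2n))$. In particular, average runtime $O(nk)$ is achievable for $k\le n^c$, for every constant $c<8/17$.
\end{theorem}

The lower bound of~\cite{MPRST} covers zero-error algorithms and $k\le n^{1/3}$. The next statement shows that Theorem~\ref{thm:mc} is optimal too.

\begin{theorem}\label{thm:nk}
For admissible $k$, every bounded-error $k$-coloring algorithm makes $\Omega(nk)$ queries on average.
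\end{theorem}

We can remove the error in two ways, each at a price.

\begin{theorem}\label{thm:lv}
Fix $\eps>0$. For admissible $k$, there are zero-error $k$-coloring algorithms with
\begin{enumerate}
\item[(a)] $O(nk+k^4\log^4n)$ queries and runtime $O(nk+k^{2\omega+\eps})$ on average;
\item[(b)] $O(n^2/k)$ queries and runtime $O(n^2/k+k^{\omega_2+\eps})$ on average.
\end{enumerate}
\end{theorem}

Our main result is that an efficient zero-error algorithm must pay one of these two prices. Let $G(N,p,t)$ be the distribution obtained from $G(N,p)$ by deleting all edges inside a uniformly random set of $t$ vertices. This is the planted clique model, complemented.

\begin{hypothesis}[Nondeterministic planted clique]\label{hyp}
Fix $p\in(0,1)$ and $\beta\in(0,1/2)$. There is no sequence of polynomial-size nondeterministic circuits, defined for infinitely many $N$, that accept $G(N,p)$ with probability $1-o(1)$ and accept $G(N,p,\lceil N^{1/2-\beta}\rceil)$ with probability $o(1)$.
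\end{hypothesis}

In words, the absence of a planted set has no short proof. This is stronger than the usual planted clique conjecture~\cite{Je,Ku}; we discuss it in Section~\ref{sec:related}.

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp} and fix $\eps>0$. For $n^{1/3}\le k\le\sqrt n$ and all large $n$, every zero-error $k$-coloring algorithm of polynomial average runtime makes at least $\frac1{16}\min\{k^{4-\eps},n^2/k\}$ queries on average.
\end{theorem}

For $k=\lfloor n^\alpha\rfloor$, the four theorems determine the exponent of $n$ in the optimal average number of queries, among algorithms of polynomial average runtime. Only the lower bounds in the starred entries use Hypothesis~\ref{hyp}.
\begin{center}
\begin{tabular}{l|ccc}
 & $0<\alpha\le1/3$ & $1/3<\alpha\le2/5$ & $2/5<\alpha<1/2$\\ \hline
bounded error & $1+\alpha$ & $1+\alpha$ & $1+\alpha$\\
zero error & $1+\alpha$ & $4\alpha\ ^*$ & $2-\alpha\ ^*$
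\end{tabular}
\end{center}
If $\omega=2$, every entry is also the optimal runtime exponent. With the present bounds on $\omega$ and $\omega_2$, this holds in the first row for $\alpha\le8/17$, and in the second row for $\alpha\le2/7$ and for $2/5\le\alpha\le16/33$. For $2/5<\alpha<8/17$ both runtimes are determined up to constant factors: they are $\Theta(nk)$ and $\Theta(n^2/k)$.

\paragraph{The upper bounds in brief.}
We give a test for unique colorability that is sound on every graph and reads only $\tO(k^3)$ entries of a subgraph with $\tO(k^4)$ entries. A second coloring forces many pairs of rows to be correlated, and such pairs can be found by sampling.

\paragraph{The lower bound in brief.}
A zero-error algorithm that does not verify its output has found a proof that $k-1$ colors are not enough. We compress a proof with $m$ queries into a proof about a dense random graph on roughly $\sqrt m$ vertices. The compression succeeds only with exponentially small probability. Most of the work goes into showing that even this contradicts Hypothesis~\ref{hyp} (Theorem~\ref{thm:structure}).

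\subsection{Related Work}\label{sec:related}

\paragraph{Average-case coloring.}
The plan of certifying a core and then eliminating colors vertex by vertex is from~\cite{MPRST}. The use of common neighborhoods to recognize vertices of equal color is from~\cite{Ku}, and passing through a planted model is from~\cite{DF}. Computing many correlations with one matrix product is standard; see~\cite{Va}. Our additions are the criterion for unique colorability in Section~\ref{sec:rigid} and its sublinear test. They reduce the core from $\widetilde\Theta(k^9)$ vertices to $\widetilde\Theta(k^2)$. Coja-Oghlan~\cite{CO} obtained polynomial expected time for planted colorings with up to order $\sqrt n$ colors by semidefinite programming. Wrzos-Kaminska~\cite{WK} recovers planted colorings of expanders approximately, in sublinear time, for constant $k$.

\paragraph{Sublinear algorithms for planted problems.}
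Mardia, Asi and Chandrasekher~\cite{MAC} find one planted clique of size $n/k$ in time $\tO(k^3+n)$. They also use the planted clique conjecture to prove a sublinear lower bound, for a class of non-adaptive algorithms. See~\cite{MVW} for low-degree bounds with general non-adaptive queries. A term $k^4$ appears in the upper bound of Peng and Zhang~\cite{PZ} for clustering with a faulty oracle. These works require correctness only on random inputs. Theorem~\ref{thm:main} allows arbitrary adaptivity, and its source of hardness is correctness on every input.

\paragraph{Refuting colorability.}
Spectral methods certify that $G(N,1/2)$ has chromatic number $\Omega(\sqrt N)$. Kothari, Vempala, Wein and Xu~\cite{KVWX} conjectured that the exponent $1/2$ is optimal for low-degree polynomials and proved hardness above $N^{2/3}$. Sum-of-squares lower bounds at $N^{1/2+\eps}$ appear in~\cite{KM,PX}. Theorem~\ref{thm:structure} derives a statement of this kind for all proof systems, and for exponentially small success probability, from Hypothesis~\ref{hyp}. Our Lemma~\ref{lem:plant} adapts the vertex-resampling reduction of Hirahara and Shimizu~\cite{HS}, in the Fourier-analytic form of Nagda and Raghavendra~\cite{NR}. Claim~\ref{clm:repair} builds on the vertex-exposure argument of~\cite{SS,Lu}.

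\paragraph{The hypothesis.}
Pseudorandomness against nondeterministic circuits was introduced by Rudich~\cite{Ru}. Evidence for Hypothesis~\ref{hyp} comes from lower bounds for particular proof systems, notably sum-of-squares at $p=1/2$~\cite{BHKKMP}. We know of no way in which nondeterminism helps for planted clique, although it does improve on the known refutation algorithms for random 3-SAT~\cite{FKO}. Remark~\ref{rem:weak} gives a weaker assumption that suffices for Theorem~\ref{thm:main}. Note that the usual method of exhibiting two indistinguishable input distributions cannot prove Theorem~\ref{thm:main}, since it would apply to the algorithm of Theorem~\ref{thm:mc} as well.

\subsection{Open Problems}

Our runtime bounds are not tight for all $\alpha$ without further progress on matrix multiplication. Can one avoid it? For zero-error algorithms, the obstacle is certifying in time $N^{2+o(1)}$ that a random $N$-vertex graph has no independent set of size $N^{1/2+\eps}$. It would also be interesting to obtain Theorem~\ref{thm:main} from the case $p=1/2$ of Hypothesis~\ref{hyp}; our proof uses a constant $p$ that depends on $\eps$. We do not address $k>\sqrt n$.

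\subsection{Roadmap}

Section~\ref{sec:overview} outlines the proofs and Section~\ref{sec:prelims} lists the tools we cite. Section~\ref{sec:props} develops the structural facts used by the algorithms. Theorems~\ref{thm:mc} and~\ref{thm:lv} are proved in Section~\ref{sec:alg}, Theorem~\ref{thm:nk} in Section~\ref{sec:nk}, and Theorem~\ref{thm:main} in Section~\ref{sec:lb}. The last of these sections depends only on Section~\ref{sec:prelims}.

\section{Algorithm Overview and Proof Ideas}\label{sec:overview}

\subsection{The Coloring Algorithm}

In a typical $k$-colorable graph, the signed adjacency rows of two vertices have correlation about $1/k$ if the vertices share a color, and about $0$ otherwise. Sampling $\tO(k)$ rows and $\tO(k^2)$ columns therefore reveals a few vertices of every color. From these we obtain a tentative coloring in time $O(nk)$.

The difficulty is to decide whether to trust it. We take $r=\tO(k)$ vertices from each tentative class as a core. If the degrees in the core are normal, then any substantially different coloring has a class of size at least $0.9r$ that is spread over several tentative classes. The rows of this class have average correlation $\Omega(1/k)$, even after the tentative coloring is subtracted. This may be due to many weak correlations or to a few strong ones. Correlations of size $1/b$ can be recognized from $\tO(b^2)$ columns, so the rarer ones are cheaper to recognize, and each scale $b$ costs $\tO(k^3)$ queries.

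To make the test error-free, we read the entire core. Alternatively, we skip the test and check the tentative coloring directly. These are the two parts of Theorem~\ref{thm:lv}.

\subsection{The Zero-Error Lower Bound}

Suppose a zero-error algorithm stops after $m\ll\min\{k^4,n^2/k\}$ queries. Then the edges it has seen form a graph of chromatic number at least $k$. We map this graph, almost homomorphically, into a random graph on $N$ vertices, with $\sqrt m\ll N\ll k^2$. Vertices involved in few queries are hashed at random. The other vertices are few and can be mapped injectively, but the algorithm chooses them adaptively. We guess them, which succeeds with probability at least $e^{-N}$. The result is a family $\cR$ of graphs that has short membership proofs, has measure at least $e^{-N}$, and contains only graphs of chromatic number $\Omega(k)\gg\sqrt N$.

To rule out such a family, we fix a member of $\cR$ gradually, one independent set at a time. Hypothesis~\ref{hyp} says nothing directly about events of probability $e^{-N}$. We apply it instead to the event that, after re-randomizing a few vertices, the conditional measure of $\cR$ is not too small. Concentration of measure gives this event constant probability, and the Goldwasser--Sipser protocol gives it short proofs. Planting one independent set lowers its probability only slightly. When the losses accumulate, we restore the probability by allowing $O(\sqrt N)$ more vertices to be re-randomized. Between two such repairs we color many more vertices than a repair costs.

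\section{Preliminaries}\label{sec:prelims}

We assume throughout that $n$ is large. Algorithms run on a RAM with $O(\log n)$-bit words and access to random bits. We count drawing a uniform element of a list as one step; rejection sampling changes expected runtimes by a constant factor. Put
\[
\ell=\lceil\ln^2n\rceil,\qquad s=n/k,\qquad r=30k\ell .
\]
For admissible $k$ we have $k^3\ell^4=O(nk)$ and $r=o(s)$. A probability is \textsf{negligible} if it is $\exp(-\Omega(\ell))$. A union of polynomially many events with such a bound is again negligible. We use the Chernoff and Hoeffding bounds freely.

The exponents $\omega$ and $\omega_2$ are taken over $\mathbb Q$; the bounds quoted above hold over every field~\cite{ABZ}. Applying a fixed bilinear algorithm recursively, with denominators cleared, multiplies $\{0,\pm1\}$-matrices within these exponents (plus any $\eps>0$) on our RAM.

\begin{fact}[McDiarmid~\cite{Mc}]\label{fact:mcd}
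Let $D$ be a function of at most $b$ independent variables that changes by at most $1$ when one variable changes. Then $\Pr[D\ge\E D+x]$ and $\Pr[D\le\E D-x]$ are at most $e^{-2x^2/b}$ for all $x\ge0$.
\end{fact}

\begin{fact}[Finner~\cite{Fi}]\label{fact:finner}
If events $E_1,\dots,E_j$ are determined by independent variables, each of which affects at most two of the events, then $\Pr[\bigcap_iE_i]\le\prod_i\Pr[E_i]^{1/2}$.
\end{fact}

\begin{fact}[Shearer's inequality for relative entropy; see~\cite{MT}]\label{fact:shearer}
Let $\mu$ be a product measure on a finite product space and let $\nu$ be any probability measure on it. If a random set $T$ of coordinates contains each coordinate with probability at most $x$, then the marginals on $T$ satisfy $\E_T\KL(\nu_T\|\mu_T)\le x\KL(\nu\|\mu)$.
\end{fact}

\begin{fact}[Goldwasser--Sipser~\cite{GS}]\label{fact:gs}
Let $C(x,y)$ be a nondeterministic circuit of size $S$, let $\#(x)$ be the number of $y$ for which it accepts $(x,y)$, and let $t>0$. Some nondeterministic circuit of size $S^{O(1)}$ accepts every $x$ with $\#(x)\ge t$ and rejects every $x$ with $\#(x)<t/2$.
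\end{fact}

Fact~\ref{fact:gs} is the set lower bound protocol, with its error reduced below $2^{-|x|}$ and its public coins then fixed.

\section{Properties of Cores and of Most $k$-Colorable Graphs}\label{sec:props}

In Sections~\ref{sec:props}--\ref{sec:nk}, $k$ is admissible.

\subsection{Rigid cores}\label{sec:rigid}

The statements in this subsection hold for arbitrary graphs.

\begin{definition}
A \textsf{core} is a sequence of disjoint vertex sets $C_1,\dots,C_k$, each of size $r$. Write $C$ for their union. A vertex of $C_i$ is \textsf{deficient} if it has fewer than $r/3$ neighbors in some $C_j$ with $j\ne i$. An independent set $I\subseteq C$ is \textsf{mixed} if $|I|=9r/10$ and $|I\cap C_j|\le2r/3$ for all $j$. The core is \textsf{rigid} if it has no mixed independent set and each $C_i$ has at most $r/10$ deficient vertices.
\end{definition}

\begin{lemma}\label{lem:rigid}
In any proper $k$-coloring of a rigid core, the colors can be renamed so that, for every $i$, all non-deficient vertices of $C_i$ have color $i$.
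\end{lemma}
\begin{proof}
Say that a color \emph{owns} $C_j$ if more than $2r/3$ vertices of $C_j$ have that color. A non-deficient vertex outside $C_j$ has a neighbor among these vertices, so it does not have the color that owns $C_j$. Since $2r/3>r/10$, it follows that no color owns two sets. Also, no set has two owners.

Suppose that $j\ge1$ of the sets have no owner. Then exactly $j$ colors own nothing. The unowned sets contain at least $9rj/10$ non-deficient vertices, and these use only those $j$ colors. One of these colors therefore appears at least $9r/10$ times. As it owns nothing, its class contains a mixed independent set, a contradiction.

So ownership is a bijection. A non-deficient vertex of $C_i$ avoids the owners of all other sets, and hence has the color that owns $C_i$.
\end{proof}

For $u,w\in C$, let $M_{uw}=0$ if $u$ and $w$ lie in the same $C_i$. Otherwise let $M_{uw}=-1$ if they are adjacent and $M_{uw}=1$ if not. Define
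\[
\rho(u,v)=\frac1{kr}\sum_{w\in C}M_{uw}M_{vw}.
\]
A \textsf{scale} is a power of two $b$ with $2\le b\le200k$. There are at most $\ell$ scales.

\begin{lemma}\label{lem:corr}
If $I$ is a mixed independent set, then for some scale $b$ at least $br^2/(100k\ell)$ ordered pairs of distinct vertices $u,v\in I$ satisfy $\rho(u,v)>1/b$.
\end{lemma}
\begin{proof}
For $w\in I\cap C_j$ we have $\sum_{u\in I}M_{uw}=|I\setminus C_j|\ge r/5$. Hence
\[
\sum_{u,v\in I}\rho(u,v)=\frac1{kr}\sum_{w\in C}\Big(\sum_{u\in I}M_{uw}\Big)^2\ge\frac1{kr}\cdot\frac{9r}{10}\cdot\frac{r^2}{25}=0.036\,\frac{r^2}k .
\]
The diagonal contributes at most $r\le0.006r^2/k$. Pairs with $\rho\le1/(100k)$ contribute at most $0.01r^2/k$. Every remaining pair has $\rho\in(1/b,2/b]$ for some scale $b$. So one scale contributes at least $0.02r^2/(k\ell)$, and each of its pairs contributes at most $2/b$.
\end{proof}

\subsection{The planted model}

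For $A:[n]\to[k]$, write $A_i=A^{-1}(i)$. Let $\cB_A$ be the random graph in which each pair with $A(u)\neq A(v)$ is an edge independently with probability $1/2$, and there are no other edges. Call $A$ \textsf{balanced} if $0.9s\le|A_i|\le1.1s$ for all $i$.

Let $S_{uw}=-1$ if $uw$ is an edge and $S_{uw}=1$ otherwise, and put $\sigma(u,v)=\frac1n\sum_{w\in[n]}S_{uw}S_{vw}$. A pair of distinct vertices is \textsf{atypical} if
\[
\big|\sigma(u,v)-\mathbf 1[A(u)=A(v)]/k\big|>1/(4k).
\]

\begin{lemma}\label{lem:typical}
Let $A$ be balanced, fix a core with $C_i\subseteq A_i$, and let $G\sim\cB_A$. Each pair is atypical with probability at most $e^{-\ell}$. Moreover, except with negligible probability:
\begin{enumerate}
\item[(a)] for all $i\ne j$, every vertex of $A_i$ has at least $0.45r$ neighbors in $C_j$;
\item[(b)] $|\rho(u,v)|\le1/(1000k)$ for all distinct $u,v\in C$;
\item[(c)] $A$ is the only proper $k$-coloring of $G$, up to renaming the colors.
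\end{enumerate}
\end{lemma}
\begin{proof}
The terms $S_{uw}S_{vw}$ with $w\notin\{u,v\}$ are independent. Such a term equals $1$ if $u,v,w$ share a class, and is a uniform sign otherwise. By balance, the pair can be atypical only if the uniform signs sum to at least $n/(10k)$ in absolute value. This has probability at most $2\exp(-n/(200k^2))\le e^{-\ell}$.

Part (a) is the Chernoff bound. For (b), $kr\rho(u,v)$ is a sum of at most $kr$ independent uniform signs, so the bound fails with probability $\exp(-\Omega(r/k))$.

Given (a) and (b), no vertex is deficient, and the core is rigid by Lemma~\ref{lem:corr}. By Lemma~\ref{lem:rigid}, every proper coloring agrees with $A$ on $C$ after renaming. By (a) it then agrees with $A$ everywhere.
\end{proof}

\subsection{From the planted model to the uniform distribution}

Let $\cP$ be the uniform distribution on pairs $(A,G)$ such that $A$ is a proper $k$-coloring of $G$. Given $A$, the graph has distribution $\cB_A$.

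\begin{lemma}\label{lem:transfer}
Under $\cP$, the coloring $A$ is unbalanced with probability at most $n^{-3n}$. Every nonnegative function $f$ on graphs satisfies $\E_{\cU}f(G)\le2\E_{\cP}f(G)$.
\end{lemma}
\begin{proof}
The probability of $A$ is proportional to $2^{\sum_{i<j}|A_i||A_j|}$, and hence to $2^{-\frac12\sum_i(|A_i|-s)^2}$. This weight is at least $2^{-k/2}$ for an equitable partition and at most $2^{-s^2/200}$ for an unbalanced one. Since $s^2\ge n\ln^8n$, the unbalanced colorings have total probability at most $k^n2^{k/2-s^2/200}\le n^{-3n}$.

Let $Z$ be the number of pairs in the support of $\cP$. By Lemma~\ref{lem:typical}(c), in at least half of them the graph has exactly $k!$ proper colorings. So there are at least $Z/(2\,k!)$ graphs that are $k$-colorable, and each has probability at most $2\,k!/Z$ under $\cU$. Each also has a proper coloring using all $k$ colors, and therefore has probability at least $k!/Z$ under $\cP$.
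\end{proof}

\section{$k$-Coloring with Bounded Error and with Zero Error}\label{sec:alg}

\subsection{Algorithmic Subroutines}

\subsubsection{Eliminating colors}

The procedure \textsc{Eliminate} receives a vertex $v$ and lists $D_1,\dots,D_k$ of $\ell$ vertices each. At first all $k$ colors are live. In round $t=1,\dots,\ell$, for each live color $i$, it queries $v$ against the $t$-th vertex of $D_i$ and discards $i$ if they are adjacent. If exactly one color is live at the end of a round, it returns that color. If this never happens, it fails.

\begin{lemma}\label{lem:elim}
If some proper $k$-coloring $A$ of $G$ has $D_i\subseteq A_i$ for all $i$, then \textsc{Eliminate} returns $A(v)$ or fails. If such lists are fixed before $G\sim\cB_A$ is drawn, it takes expected time $O(k)$ and fails with probability at most $k2^{-\ell}$.
\end{lemma}
\begin{proof}
The color $A(v)$ is never discarded. Under $\cB_A$, each other color survives each round with probability $1/2$, so these colors cost at most $2(k-1)$ queries in expectation. Each round spends one query on $A(v)$ and at least one on another color.
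\end{proof}

\subsubsection{Testing a core}

The procedure \textsc{Sampled-Test} receives a core. It accepts unless one of the following steps rejects.
\begin{enumerate}
\item For each $i$, choose a uniformly random set $D_i'\subseteq C_i$ of $\ell$ \textsf{anchors}. For each $v\in D'_i$ and $j\ne i$, query $v$ against $\ell$ independent uniform vertices of $C_j$. Reject if fewer than $0.4\ell$ of the answers are edges.
\item For each scale $b$, perform $\lceil(k/b)^3\ell^2\rceil$ trials. In a trial, draw $u_1,\dots,u_b,v_1,\dots,v_b$ and $b^2\ell$ further vertices $w$, independently and uniformly from $C$. Use a matrix product to compute, for all $i,j$, the average of $M_{u_iw}M_{v_jw}$ over the sampled $w$. Reject if an average with $u_i\ne v_j$ exceeds $1/(2b)$.
\end{enumerate}

\begin{lemma}\label{lem:test}
\textsc{Sampled-Test} makes $O(k^3\ell^4)$ queries and takes time $O(k^{\omega_2+\eps}\ell^4)$. For every graph and every core:
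\begin{enumerate}
\item[(i)] the probability that it accepts while the core is not rigid, or while some anchor is deficient, is negligible;
\item[(ii)] if the core satisfies (a) and (b) of Lemma~\ref{lem:typical}, it rejects with negligible probability.
\end{enumerate}
\end{lemma}
\begin{proof}
Step 1 costs $O(k^2\ell^2)$. A trial at scale $b$ makes $O(b^3\ell)$ queries and computes $\ell$ products of shape $b\times b^2\times b$. Each scale has $O((k/b)^3\ell^2)$ trials. Since $\omega_2\ge3$ and $b=O(k)$, summing over the scales gives the stated costs.

By Hoeffding's inequality, except with negligible probability, every edge density estimated in step 1 is accurate to within $0.05$, and every average in step 2 is within $1/(4b)$ of the corresponding value of $\rho$. This gives (ii), because $1/(1000k)+1/(4b)<1/(2b)$. It also shows that a deficient anchor causes rejection. If some $C_i$ has more than $r/10$ deficient vertices, then one of them is an anchor except with probability $0.9^\ell$.

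It remains to consider a core with a mixed independent set $I$. Take the scale $b$ and the set $\Gamma\subseteq I\times I$ of pairs from Lemma~\ref{lem:corr}. In one trial at this scale, let $X$ count the $(i,j)$ with $(u_i,v_j)\in\Gamma$. Then
\[
\E X=\frac{b^2|\Gamma|}{(kr)^2}\ge\frac{b^3}{100k^3\ell}.
\]
Given one endpoint of a sampled pair, the pair lies in $\Gamma$ with probability at most $|I|/|C|\le1/k$. Therefore $\E X^2\le\E X\,(1+2b/k+\E X)$, and
\[
\Pr[X>0]\ge\frac{(\E X)^2}{\E X^2}\ge\frac{\E X}{401+\E X}=\Omega\Big(\frac{b^3}{k^3\ell}\Big).
\]
So some trial has $X>0$, except with negligible probability. An accurate estimate for a pair of $\Gamma$ exceeds $3/(4b)$, and the test rejects.
\end{proof}

The procedure \textsc{Exact-Test} reads all pairs in $C$ and computes $MM^{\top}$. It accepts if no vertex is deficient and $\rho(u,v)\le1/(200k)$ for all $u\ne v$. Its anchors $D_i'$ are the first $\ell$ vertices of $C_i$. It makes $O(k^4\ell^2)$ queries and takes time $O((k^2\ell)^{\omega+\eps})$. By Lemma~\ref{lem:corr} it accepts only rigid cores. It accepts whenever (a) and (b) of Lemma~\ref{lem:typical} hold.

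\subsubsection{Handling the remaining graphs}

The procedure \textsc{Fallback} computes all values $\sigma(u,v)$ and goes through the sets $X\subseteq[n]$ in order of increasing size. For each $X$, it forms the graph on $[n]\setminus X$ that joins $u$ and $v$ when $\sigma(u,v)>1/(2k)$. If this graph has at most $k$ components, it gives them distinct colors and tries all $k^{|X|}$ extensions to $X$. It checks each candidate against all of $G$ and returns the first proper one.

\begin{lemma}\label{lem:fallback}
\textsc{Fallback} properly colors every $k$-colorable graph, and its runtime $T$ satisfies $\E_{\cP}T^2=n^{O(1)}$.
\end{lemma}
\begin{proof}
It succeeds at the latest when $X=[n]$, and always $T\le(k+1)^nn^{O(1)}\le n^n$. By Lemma~\ref{lem:transfer}, unbalanced $A$ contribute at most $1$ to $\E T^2$.

Fix a balanced $A$, and let $J$ be the size of a maximum matching of atypical pairs. When $X$ is the vertex set of this matching, the components are exactly the nonempty sets $A_i\setminus X$, and some extension is proper. Thus $T\le n^{4J+O(1)}$. Whether $uv$ is atypical depends only on the pairs that meet $\{u,v\}$. So each edge variable affects at most two pairs of a given matching. Fact~\ref{fact:finner} and Lemma~\ref{lem:typical} give $\Pr[J\ge j]\le n^{2j}e^{-\ell j/2}$. Hence $\E T^2\le n^{O(1)}\sum_{j\ge0}(n^{10}e^{-\ell/2})^j=n^{O(1)}$.
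\end{proof}

\subsection{The Algorithms}

The bounded-error algorithm has four phases. If any step fails or rejects, it runs \textsc{Fallback} instead.
\begin{enumerate}
\item (Seeds) Sample a set of $2k\ell$ vertices. Estimate $\sigma$ on all its pairs from $k^2\ell$ independent uniform columns of $S$, using a matrix product. Join two sampled vertices if their estimate exceeds $1/(2k)$. Fail unless there are exactly $k$ components, each of size at least $\ell$. Order the components by their least vertex, and let $D_i$ list the first $\ell$ vertices of the $i$-th one.
\item (Tentative coloring) Run \textsc{Eliminate} on every vertex with the lists $D_i$. Let $C_i$ consist of the first $r$ vertices that receive color $i$, and fail if there are too few.
\item (Test) Run \textsc{Sampled-Test} on this core, obtaining anchors $D'_i$.
\item (Final coloring) Run \textsc{Eliminate} on every vertex with the lists $D_i'$, and output the result.
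\end{enumerate}
For Theorem~\ref{thm:lv}(a), we use \textsc{Exact-Test} in Phase 3. For Theorem~\ref{thm:lv}(b), we replace Phases 3 and 4 by querying all pairs of equal tentative color. We output the tentative coloring if none of these pairs is an edge, and fail otherwise.

\begin{proof}[Proof of Theorems~\ref{thm:mc} and~\ref{thm:lv}]
\emph{Correctness.} Let $G$ be any $k$-colorable graph, and condition on the outcome of Phases 1 and 2. Suppose that the core is rigid and no anchor is deficient. By Lemma~\ref{lem:rigid}, some proper coloring of $G$ gives color $i$ to all of $D_i'$, for every $i$. By Lemma~\ref{lem:elim}, Phase 4 outputs this coloring or fails. Since \textsc{Fallback} is always correct, an error requires the test to accept although the supposition is false. This has negligible probability for \textsc{Sampled-Test} and is impossible for \textsc{Exact-Test}. The third algorithm verifies its output.

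\emph{Runtime and queries.} By Lemma~\ref{lem:transfer}, it suffices to bound expectations under $\cP$. Fix a balanced $A$. Except with negligible probability, there is no atypical pair, every estimate in Phase 1 has error less than $1/(4k)$, and every $A_i$ contains at least $\ell$ sampled vertices. The components are then the intersections of the sample with the classes of $A$.

Consider the ideal run in which the lists $D_i$ and the core are defined directly from $A$ and the sample. In this run the lists, the core and the anchors are independent of $G$. By Lemmas~\ref{lem:typical}, \ref{lem:elim} and~\ref{lem:test}, the ideal run fails or rejects with negligible probability, and its calls to \textsc{Eliminate} take expected total time $O(nk)$. The actual run coincides with it except with negligible probability. The phases always take polynomial time, so this exceptional event and the unbalanced $A$ add $o(1)$ to their expected cost. \textsc{Fallback} is called with negligible probability. By Lemma~\ref{lem:fallback} and Cauchy--Schwarz, it also adds $o(1)$.

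Phase 1 makes $O(k^3\ell^2)$ queries and takes time $O(k^{\omega_2+\eps}\ell^3)$. The costs of the two tests were given above, and checking a balanced coloring costs $O(n^2/k)$. Finally, $k^3\ell^4=O(nk)$, $nk\le n^2/k$, and $k^x\ell^{O(1)}=O(n+k^{x+\eps})$ for every fixed $x$. Rescaling $\eps$ gives all the stated bounds.
\end{proof}

\section{Lower Bound of $\Omega(nk)$ for Bounded Error}\label{sec:nk}

We use a block sensitivity argument~\cite{Ni}.

\begin{proof}[Proof of Theorem~\ref{thm:nk}]
By Lemmas~\ref{lem:typical} and~\ref{lem:transfer}, a $1-o(1)$ fraction of $k$-colorable graphs have a unique coloring, with classes $A_1,\dots,A_k$ of size at least $k$. Fix such a graph $G$. For each $v\in A_i$, choose distinct vertices $u_{v,j}\in A_i\setminus\{v\}$, one for each $j\ne i$, and define the block
\[
B_{v,j}=\{vw:w\in A_j\}\cup\{vu_{v,j}\}.
\]
Obtain $G'$ from $G$ by deleting the edges from $v$ to $A_j$ and adding the edge $vu_{v,j}$. Moving $v$ to $A_j$ properly colors $G'$. No $k$-coloring is proper for both graphs, and they differ only inside $B_{v,j}$. The algorithm succeeds on each with probability at least $2/3$. So on input $G$ it queries $B_{v,j}$ with probability at least $1/3$. There are $n(k-1)$ blocks and each pair lies in at most two. The expected number of queries on $G$ is therefore at least $n(k-1)/6$.
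\end{proof}

\section{Lower Bound for Zero Error}\label{sec:lb}

In this section $p=1-2^{-c}$ for a constant positive integer $c$. For a family $\cR$ of graphs on a vertex set $W$, we write $\mu(\cR)$ for its probability under the random graph $G(W,p)$. We first deduce Theorem~\ref{thm:main} from the following statement, and then prove the statement.

\begin{theorem}\label{thm:structure}
Assume Hypothesis~\ref{hyp}. Fix $a$, $c$ and $\delta>0$, and let $N$ be large. Let $\cR$ be the family of graphs on $[N]$ accepted by a nondeterministic circuit of size at most $N^a$. If $\mu(\cR)\ge e^{-N}$, then $\cR$ contains a graph of chromatic number at most $N^{1/2+\delta}$.
\end{theorem}

\subsection{From an algorithm to a family of dense graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps\le1$. Put
\[
m=\min\{k^{4-\eps},\,n^2/(4k)\},\quad \Delta=k^{2-\eps/2},\quad L=\lceil k^{2-\eps/4}\rceil,\quad N=2L,\quad c=\lceil(20/\eps)^2\rceil .
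\]
Note that $m\le\Delta^2$. Suppose that a zero-error algorithm has average runtime at most $n^a$ and makes at most $m/4$ queries on average. We may assume it never repeats a query. By Markov's inequality and averaging, we can fix its coins so that, with probability at least $1/2$ over $G\sim\cU$, it halts within $4n^a$ steps and $m$ queries.

A \textsf{short transcript} $\tau$ is any sequence of answers on which this deterministic algorithm outputs a map $[n]\to[k]$ within these limits. Let $G_\tau$ be the graph on $[n]$ whose edges are the queries answered positively.

\begin{claim}\label{clm:chi}
Every short transcript has $\chi(G_\tau)\ge k$.
\end{claim}
\begin{proof}
The output has at least $n(n/k-1)/2>m$ monochromatic pairs, so one of them, $uv$, was not queried. If $G_\tau$ were $(k-1)$-colorable, then $G_\tau+uv$ would be $k$-colorable. On this input the algorithm follows $\tau$ and outputs an improper coloring.
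\end{proof}

A vertex is \textsf{heavy} in $\tau$ if it occurs in more than $\Delta$ queries. There are at most $2m/\Delta\le2\Delta$ heavy vertices. So there is a set $H$, with $|H|\le 2\Delta\le L$, such that with probability at least $\frac12(n+1)^{-2\Delta}$ the transcript on $G\sim\cU$ is short and has heavy set exactly $H$.

Call a map $\varphi:[n]\setminus H\to[L]$ \textsf{good} for $\tau$ if, for all $x,y\in[L]$ (possibly equal), at most $c$ queries of $\tau$ have both endpoints in $\varphi^{-1}(\{x,y\})$.

\begin{claim}
For each short $\tau$ with heavy set $H$, a uniformly random $\varphi$ is good with probability at least $1/2$.
\end{claim}
\begin{proof}
The queries with both endpoints outside $H$ form a graph with at most $\Delta^2$ edges and maximum degree at most $\Delta$. Let $K$ be a graph with $c+1$ edges, $v$ vertices, $j$ components and no isolated vertices. Then $v\ge\sqrt c$, and there are $O_c(1)$ such $K$. To embed $K$ in the query graph, choose the image of one edge per component and extend along spanning trees. This shows that there are at most $(2\Delta^2)^j\Delta^{v-2j}\le(2\Delta)^v$ copies of $K$. On a given copy, $\varphi$ takes at most two values with probability at most $L^2(2/L)^v$. The probability that $\varphi$ is not good is thus
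\[
O_c\big(L^2(4\Delta/L)^{\sqrt c}\big)=O_c(k^4\cdot k^{-5}).\qedhere
\]
\end{proof}

Call $\tau$ \textsf{usable} if it is short, its heavy set is $H$, and $\varphi$ is good for it. By averaging, we can fix $\varphi$ so that the transcript on $G\sim\cU$ is usable with probability at least $\frac14(n+1)^{-2\Delta}\ge e^{-N}$. The last inequality holds because $k\ge n^{1/3}$ gives $\Delta\ln n=o(L)$.

Extend $\varphi$ by mapping $H$ injectively into $[N]\setminus[L]$. A pair $uv$ is \textsf{tracked} if $\varphi(u)\ne\varphi(v)$ and $u,v$ are both in $H$ or both outside $H$. Let $\cR$ consist of the graphs $Y$ on $[N]$ for which there is a usable $\tau$ such that $\varphi$ maps every tracked edge of $G_\tau$ to an edge of $Y$. A nondeterministic circuit can guess $\tau$ and simulate the algorithm. So $\cR$ is accepted by such a circuit of size $n^{O(1)}=N^{O(1)}$.

\begin{claim}\label{clm:large}
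Every $Y\in\cR$ has $\chi(Y)\ge k/(c+2)$.
\end{claim}
\begin{proof}
Let $\tau$ witness $Y\in\cR$, and let $\gamma$ be an optimal coloring of $Y$. For $x\in[L]$, the set $\varphi^{-1}(x)$ spans at most $c$ edges of $G_\tau$. Hence there is a map $\gamma':[n]\setminus H\to[c+1]$ that is proper on each of these sets. Put $\gamma'=0$ on $H$. Then $v\mapsto(\gamma'(v),\gamma(\varphi(v)))$ properly colors $G_\tau$: the second coordinate separates the endpoints of tracked edges, and the first separates those of all other edges. Now apply Claim~\ref{clm:chi}.
\end{proof}

\begin{claim}\label{clm:measure}
$\mu(\cR)\ge e^{-N}$.
\end{claim}
\begin{proof}
Deleting an edge preserves $k$-colorability. So, given all earlier answers, a new query to $G\sim\cU$ is answered positively with some probability $q\le1/2$. We can generate the transcript by drawing a fresh uniform number in $[0,1]$ for each query and answering positively when it is at most $q$.

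Attach $c$ independent uniform numbers to each pair in $[N]$. For $i\le c$, let the $i$-th tracked query that $\varphi$ maps to a pair use the $i$-th number of that pair. All other queries use separate numbers. Which number is used is determined by the earlier answers, and no number is used twice. So the transcript has the correct distribution.

Let $Y$ consist of the pairs that have an attached number at most $1/2$. Then $Y\sim G(N,1-2^{-c})$. If the transcript is usable, every tracked query used an attached number, and so $Y\in\cR$.
\end{proof}

By Claim~\ref{clm:measure} and Theorem~\ref{thm:structure} with $\delta=\eps/20$, some $Y\in\cR$ has $\chi(Y)\le N^{1/2+\eps/20}=O(k^{1-\eps/40})$. For large $n$ this contradicts Claim~\ref{clm:large}.
\end{proof}

\subsection{Planting one independent set}

Hypothesis~\ref{hyp} only excludes tests of advantage close to $1$. We first show that a somewhat smaller independent set can be planted at a polynomially small loss in acceptance probability. It will matter that the exponent $10\beta$ below exceeds $9\beta$.

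\begin{lemma}\label{lem:plant}
Assume Hypothesis~\ref{hyp}. Fix $a$, $c$ and $\beta\in(0,1/20)$, and let $w$ be large. Let $f(Y,z)\in\{0,1\}$ be computed by a nondeterministic circuit of size at most $w^a$, where $Y$ is a graph on $[w]$ and $z$ is an independent random string of any distribution. Let $q(J)$ be the probability that $f=1$ when $Y\sim G(w,p)$ is conditioned on $J$ being an independent set. Then some $J$ with $|J|\ge\frac12w^{1/2-9\beta}$ satisfies
\[
q(J)\ge q(\emptyset)-4w^{-10\beta}.
\]
\end{lemma}
\begin{proof}
Put $\theta=w^{-8\beta}$ and $\eta=w^{-10\beta}$. Let $Z$ contain each vertex independently with probability $\theta$. Given $Y$, let $Y'$ agree with $Y$ on the pairs inside $Z$ and be a fresh sample of $G(w,p)$ on all other pairs. Define $g(Y)=\E f(Y',z)$.

Fix a set $I$, possibly empty, and let $Y\sim G(w,p)$ be conditioned on $I$ being independent. We claim that
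\begin{equation}\label{eq:var}
\E g(Y)=\E_Z\,q(I\cap Z)\qquad\text{and}\qquad\operatorname{Var}g(Y)\le\theta^3 .
\end{equation}
The first identity is immediate. For the second, let $f_J(Y)$ be the value of $\E_zf(\cdot,z)$ on the graph $Y$ with all edges inside $J$ deleted. Expand $f_J=\sum_F\widehat{f_J}(F)\psi_F$ in the orthonormal $p$-biased Fourier basis, where $F$ ranges over sets of pairs. Write $V(F)$ for the set of their endpoints. When $I$ is independent in $Y$,
\[
g(Y)=\sum_Fg_F\,\psi_F(Y),\qquad g_F=\E_Z\big[\mathbf 1[V(F)\subseteq Z]\,\widehat{f_{I\cap Z}}(F)\big].
\]
If $F$ contains a pair inside $I$, then $g_F=0$, since $f_{I\cap Z}$ ignores the pairs inside $I\cap Z$. The other $\psi_F$ remain orthonormal under the conditioning. Each nonempty such $F$ has at least two endpoints, and at least one endpoint $v\notin I$. The event $v\in Z$ is independent of $I\cap Z$. By Cauchy--Schwarz,
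\[
g_F^2\le\Pr[V(F)\subseteq Z]\cdot\E_Z\big[\mathbf 1[v\in Z]\,\widehat{f_{I\cap Z}}(F)^2\big]\le\theta^3\,\E_Z\,\widehat{f_{I\cap Z}}(F)^2 .
\]
Summing over $F$ and using Parseval's identity proves~\eqref{eq:var}. By Chebyshev's inequality, $g(Y)$ is within $\eta$ of its mean except with probability $\theta^3/\eta^2=w^{-4\beta}$.

Next, there is a polynomial-size nondeterministic circuit that accepts when $g(Y)\ge q(\emptyset)-\eta$ and rejects when $g(Y)\le q(\emptyset)-2\eta$. Indeed, by Hoeffding's inequality and a union bound over all $Y$, we can fix $O(w^2/\eta^2)$ samples of the randomness defining $g$ whose empirical average is always within $\eta/3$ of $g(Y)$. The circuit guesses accepting witnesses of $f$ for at least a $q(\emptyset)-3\eta/2$ fraction of the samples.

This circuit accepts $G(w,p)$ with probability at least $1-w^{-4\beta}$. Suppose that every $I$ of size $\lceil w^{1/2-\beta}\rceil$ has $\E_Zq(I\cap Z)<q(\emptyset)-3\eta$. Then the circuit accepts the planted distribution with probability at most $w^{-4\beta}$. By Hypothesis~\ref{hyp}, only finitely many $w$ admit an $f$ for which this happens. So for large $w$, some such $I$ has $\E_Zq(I\cap Z)\ge q(\emptyset)-3\eta$. By the Chernoff bound, $|I\cap Z|<\theta|I|/2$ with probability at most $\eta$. Hence some outcome $J=I\cap Z$ has both required properties.
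\end{proof}

\subsection{Coloring a constant fraction of a block}

Let $\cR$ be a family of graphs on $W$. For $U\subseteq W$ and a graph $Y$ whose vertex set contains $U$, define
\[
\pi(Y,U)=\Pr_{G\sim G(W,p)}\big[G\in\cR\ \big|\ G[U]=Y[U]\big].
\]

\begin{lemma}\label{lem:block}
Assume Hypothesis~\ref{hyp}. Fix $a$, $c$ and $\beta\in(0,1/20)$, and let $b$ be large. Let $B\subseteq W$ with $|B|=b$ and $|W|\le b^a$, and let $\cR$ be accepted by a nondeterministic circuit of size at most $b^a$. Suppose that $t_0>0$ and
\[
\Pr_{Y\sim G(B,p)}[\pi(Y,B)\ge t_0]\ge\exp(-b/10^4).
\]
Then there are a set $U\subseteq B$ with $|U|\ge b/4$ and a graph $Y$ on $U$ such that $\chi(Y)\le b^{1/2+10\beta}$ and $\pi(Y,U)\ge t_0\,b^{-b}$.
\end{lemma}
\begin{proof}
For a graph $Y$ on $B$ and an integer $d\ge0$, put
\[
\Phi_d(Y)=\sum_{U\subseteq B:\ |B\setminus U|\le d}\pi(Y,U).
\]
We maintain a set $P\subseteq B$, a graph $Y_P$ on $P$, and parameters $d$ and $t$. Let $\nu$ be the distribution $G(B,p)$ conditioned on $Y[P]=Y_P$, and call $\nu(\Phi_d\ge t)$ the \textsf{success probability}. Initially $P=\emptyset$, $d=0$ and $t=t_0$. We use two operations.

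\begin{claim}[Repair]\label{clm:repair}
Suppose that $\nu(\Phi_d\ge t)\ge e^{-\kappa}$, where $2\le\kappa\le b$. Then $h=\lceil2\sqrt{\kappa b}\rceil$ satisfies $\nu(\Phi_{d+h}\ge t\,b^{-2h})\ge3/4$.
\end{claim}
\begin{proof}
Let $\cQ=\{\Phi_d\ge t\}$. For $X\subseteq B\setminus P$, let $Y^X$ be obtained from $Y$ by resampling all pairs that meet $X$, and put $q_X(Y)=\Pr[Y^X\in\cQ]$. This is the conditional probability of $\cQ$ given the pairs disjoint from $X$. Hence $\nu(\cQ\cap\{q_X<\lambda\})\le\lambda$ for every $\lambda>0$. Take $\lambda=\frac12e^{-\kappa}(b+1)^{-h}$. By a union bound, the set
\[
\cQ^\circ=\{Y\in\cQ:\ q_X(Y)\ge\lambda\text{ for all }X\subseteq B\setminus P\text{ with }|X|\le h\}
\]
has measure at least $e^{-\kappa}/2$.

Order $B$ with $P$ first, and treat the edges from each vertex of $B\setminus P$ to the earlier vertices as one coordinate. These coordinates are independent under $\nu$. Let $D(Y)$ be the Hamming distance from $Y$ to $\cQ^\circ$ in these coordinates. Fact~\ref{fact:mcd} gives $e^{-\kappa}/2\le\Pr[D=0]\le\exp(-2(\E D)^2/b)$, so $\E D\le\sqrt{\kappa b}$. Applying it again, $D(Y)\le\sqrt{\kappa b}+\sqrt b\le h$ with probability at least $1-e^{-2}\ge3/4$.

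If $D(Y)\le h$, there is a set $X\subseteq B\setminus P$ with $|X|\le h$ such that $Y$ agrees with a member of $\cQ^\circ$ on all pairs disjoint from $X$. Thus $q_X(Y)\ge\lambda$. The tower property gives $\E\,\pi(Y^X,U)=\pi(Y,U\setminus X)$, and the map $U\mapsto U\setminus X$ is at most $2^h$-to-one. Therefore
\[
\lambda t\le\E\,\Phi_d(Y^X)\le2^h\,\Phi_{d+h}(Y).
\]
Finally, $\kappa\le h$, so $\lambda2^{-h}\ge(4e(b+1))^{-h}\ge b^{-2h}$.
\end{proof}

\begin{claim}[Plant]\label{clm:plant}
Suppose that $|P|\le b/2$. We can extend $Y_P$ by an independent set of at least $\frac13b^{1/2-9\beta}$ new vertices, and halve $t$, so that the success probability decreases by at most $6b^{-10\beta}$.
\end{claim}
\begin{proof}
Generate $G(W,p)$ from a string $y$ of $c\binom{|W|}2$ uniform bits. Then $2^{|y|}\Phi_d(Y)$ counts the pairs $(U,y)$ with $U\subseteq B$ and $|B\setminus U|\le d$ for which the graph generated by $y$, overwritten with $Y$ inside $U$, lies in $\cR$. By Fact~\ref{fact:gs}, some nondeterministic circuit $f$ of size $b^{O(1)}$ accepts when $\Phi_d(Y)\ge t$ and rejects when $\Phi_d(Y)<t/2$. The exponent in its size depends only on $a$ and $c$.

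Apply Lemma~\ref{lem:plant} to $f$ as a function of the graph on $B\setminus P$, so that $w\ge b/2$. Here $Y_P$ is hardwired, and $z$ describes the edges between $P$ and $B\setminus P$. We obtain a set $J$ of the stated size such that conditioning on $J$ being independent lowers the acceptance probability of $f$ by at most $6b^{-10\beta}$. By averaging, we can then fix the edges between $P$ and $J$ without lowering it further. This defines the new graph on $P\cup J$, and acceptance by $f$ implies $\Phi_d\ge t/2$.
\end{proof}

Begin with a repair with $\kappa=b/10^4$. It sets $d=\lceil b/50\rceil$ and raises the success probability to at least $3/4$. Then plant repeatedly until $|P|>b/2$. Whenever a planting brings the success probability below $1/2$, it is still at least $e^{-2}$, and we repair with $\kappa=2$.

There are at most $2b^{1/2+9\beta}$ plantings, so in the end $\chi(Y_P)\le b^{1/2+10\beta}$. At least $b^{10\beta}/24$ plantings separate two consecutive repairs. Hence there are $O(b^{1/2-\beta})$ repairs after the first, and each increases $d$ by at most $3\sqrt b$. The final parameters therefore satisfy
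\[
d\le b/40,\qquad t\ge t_0\,b^{-2d}\,2^{-2b^{1/2+9\beta}}\ge t_0\,b^{-b/10},\qquad \E_\nu\Phi_d\ge t/2 .
\]
By the tower property, $\E_\nu\pi(Y,U')=\pi(Y_P,U'\cap P)$ for every $U'\subseteq B$. So some $U'$ with $|B\setminus U'|\le b/40$ has $\pi(Y_P,U'\cap P)\ge2^{-b-1}t\ge t_0b^{-b}$. Take $U=U'\cap P$ and $Y=Y_P[U]$.
\end{proof}

\subsection{Coloring the whole graph}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $\beta=\min\{\delta/12,1/25\}$. We maintain a set $W\subseteq[N]$, an assignment to all pairs not contained in $W$, and a proper coloring of the assigned graph on $[N]\setminus W$. Let $\cR_W$ be the family of graphs on $W$ that complete the assignment to a member of $\cR$. It is accepted by a restriction of the original circuit. We keep the invariant
\begin{equation}\label{eq:inv}
\mu(\cR_W)\ge e^{-N}N^{-5(N-|W|)},
\end{equation}
which implies $\mu(\cR_W)\ge\exp(-N^{1+\beta})$. Initially $W=[N]$.

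Suppose that $|W|\ge N^{1/2+2\beta}$, and put $b=\lfloor|W|^2/N^{1+2\beta}\rfloor$. Then $N^{2\beta}/2\le b\le|W|$. In particular, $|W|$ and the circuit size are bounded by a fixed power of $b$. Let $\nu$ be $G(W,p)$ conditioned on $\cR_W$, so that $\KL(\nu\|\mu)\le N^{1+\beta}$. A random $b$-subset of $W$ contains a given pair with probability at most $(b/|W|)^2$. By Fact~\ref{fact:shearer}, there is a $b$-set $B$ such that the marginals on the pairs inside $B$ satisfy
\[
\KL(\nu_B\|\mu_B)\le(b/|W|)^2N^{1+\beta}\le bN^{-\beta}.
\]
Define $\pi$ with respect to $\cR_W$. Put $t_0=\mu(\cR_W)/2$ and $\cQ=\{Y:\pi(Y,B)\ge t_0\}$. Since $\nu_B(Y)=\mu_B(Y)\,\pi(Y,B)/\mu(\cR_W)$, we have $\nu_B(\cQ)\ge1/2$. The data processing inequality gives $\KL(\nu_B\|\mu_B)\ge\frac12\ln(1/\mu_B(\cQ))-\ln2$. Hence
\[
\mu_B(\cQ)\ge\exp(-2bN^{-\beta}-2)\ge\exp(-b/10^4).
\]

Lemma~\ref{lem:block} now provides $U$ and $Y$. Assign $Y$ to the pairs inside $U$. By averaging, assign the pairs between $U$ and $W\setminus U$ so that
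\[
\mu(\cR_{W\setminus U})\ge t_0\,b^{-b}\ge\mu(\cR_W)\,N^{-5|U|}.
\]
Replacing $W$ by $W\setminus U$ preserves~\eqref{eq:inv}. We color $U$ with new colors. In terms of the set $W$ before the replacement, their number is at most
\[
b^{1/2+10\beta}\le\frac{4|U|N^{10\beta}}{\sqrt b}\le8N^{1/2+11\beta}\,\frac{|U|}{|W|}.
\]
Over all steps, the ratios $|U|/|W|$ sum to at most $\sum_{i\le N}1/i\le1+\ln N$.

Once $|W|<N^{1/2+2\beta}$, complete the assignment with any member of $\cR_W$, which is nonempty by~\eqref{eq:inv}. Give each vertex of $W$ a color of its own. The result is a member of $\cR$ that is properly colored with at most
\[
8N^{1/2+11\beta}(1+\ln N)+N^{1/2+2\beta}\le N^{1/2+\delta}
\]
colors.
\end{proof}

\begin{remark}\label{rem:weak}
Theorems~\ref{thm:main} and~\ref{thm:structure} remain true if Hypothesis~\ref{hyp} is replaced by its consequence that Theorem~\ref{thm:structure} holds for families of measure at least $3/4$. This says that typical dense random graphs have no short proofs of $\chi>N^{1/2+\delta}$. Only Lemma~\ref{lem:block} needs a new argument. After the first repair, the circuit $f$ of Claim~\ref{clm:plant} accepts $G(B,p)$ with probability at least $3/4$. It therefore accepts some $Y$ with $\chi(Y)\le b^{1/2+10\beta}$, and the largest term of $\Phi_d(Y)\ge t/2$ gives the required set $U$.
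\end{remark}

\end{document}
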